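\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[2]{\par\textsc{Step #1} (#2):}
\theoremstyle{definition}
\newtheorem{MainThm}{Main Theorem}
\swapnumbers
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Not}[Def]{Notation}

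\begin{document}

\title{Prescribing the Entire Dirac Spectrum on Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} By a theorem of Dahl, finitely many simple Dirac eigenvalues can be prescribed on a closed spin manifold. We prescribe all eigenvalues at once. On any closed spin three-manifold, every sufficiently dense proper sequence $\Z\to\R$, with arbitrary multiplicities, is exactly the Dirac spectrum of a Riemannian metric that is smooth away from one point and H\"older continuous with every exponent below $1/2$. This metric differs from a given one only in a small ball, and its Dirac operator is essentially self-adjoint. As a corollary, all closed spin three-manifolds carry such metrics with one and the same Dirac spectrum. We also show that the exponent $1/2$ cannot be increased.

\tableofcontents

\section{Introduction and Statement of the Results}

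Throughout, $M$ is a closed connected spin manifold of dimension three. The spinor bundle of a metric $g$ is a quaternionic line bundle, and the Dirac operator $D^g$ is quaternionic linear. We therefore count all multiplicities over $\HH$. For background on spin geometry see \cite{LM}.

Nowaczyk \cite{Now13} regards the whole spectrum of $D^g$ as a single point, up to a shift of the index, in the space
\[
\Mon:=\{u:\Z\to\R\mid u\text{ is non-decreasing and proper}\},
\]
and proves that this point depends continuously on $g$ in the $\mathcal C^1$-topology. The inverse problem asks which elements of $\Mon$ occur.

The known answers concern finitely many eigenvalues. Following the work of Colin de Verdi\`ere \cite{CdV87} on the Laplacian, Dahl \cite{Dahl} prescribed finitely many simple non-zero Dirac eigenvalues in every dimension $\geq3$. He conjectured that multiplicities can be prescribed as well. Nowaczyk \cite{Now16} found a multiple eigenvalue in dimensions $0,6,7$ modulo $8$. Infinite parts of the spectrum have been prescribed for other operators: the essential spectrum and bounded parts of the spectrum for Neumann Laplacians on irregular domains \cite{HSS,HKP}, and similar data for singular one-dimensional Schr\"odinger operators \cite{BK}.

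We will prescribe the entire unbounded sequence of Dirac eigenvalues on a closed manifold. For smooth metrics this sequence is constrained by Weyl's law and by the heat and wave trace expansions. These constraints disappear once the metric may fail to be smooth at a single point.

\begin{Def}[point singularity]
A \emph{metric with a point singularity at $p\in M$} is a continuous, positive definite metric $h$ on $M$ that is smooth on $M\setminus\{p\}$. It \emph{has Dirac spectrum $u\in\Mon$} if the following holds. The operator $D^h$ is essentially self-adjoint on smooth spinors with compact support in $M\setminus\{p\}$, and its closure has an orthonormal basis of eigenspinors $(\psi_j)_{j\in\Z}$ with eigenvalues $u(j)$.
\end{Def}

No boundary condition is chosen at $p$, so the spectrum is determined by the metric and the spin structure. For smooth $h$ it is the usual Dirac spectrum. We can now state the main result.

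\begin{MainThm}\label{Main1}
Let $g$ be a smooth metric on $M$ and $\lambda_g:=\min\{|\lambda|:\lambda\in\spec D^g\}$. Let $U$ be an open neighbourhood of a point $p$, let $\delta>0$ and $0<\alpha<1/2$. There exists a continuous function $\eta:\R\to(0,\infty)$ with the following property. Every $u\in\Mon$ satisfying
\begin{equation}\label{EqDense}
\dist(\lambda,u(\Z))\leq\eta(\lambda)\qquad\text{whenever }|\lambda|\geq\lambda_g-1
\end{equation}
is the Dirac spectrum of a metric $h$ with a point singularity at $p$. In addition:
\begin{enumerate}
\item $h=g$ outside $U$, the volume forms of $h$ and $g$ agree, and $\|h-g\|_{\mathcal C^\alpha}<\delta$.
\item $h\in\mathcal C^\beta$ for every $\beta<1/2$, and $|h-g|=O(\dist(\cdot,p)^N)$ for every $N$. In particular $h$ is differentiable at every point of $M$.
\end{enumerate}
\end{MainThm}

Condition \eqref{EqDense} only says that the gaps of $u$ are small. The positions of the eigenvalues and their multiplicities are otherwise arbitrary, and $0$ is allowed. It follows that in this class of metrics the Dirac spectrum need not reveal anything about the topology.

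\begin{MainThm}\label{Main2}
There is one sequence $u\in\Mon$ that is the Dirac spectrum of a metric with a point singularity on every closed connected spin three-manifold. Moreover, any finitely many closed connected Riemannian spin three-manifolds become Dirac isospectral after arbitrarily small changes of their metrics, of the kind described in Main Theorem~\ref{Main1}.
\end{MainThm}

\begin{proof}[Proof of Main Theorem 2]
Up to spin diffeomorphism there are countably many such manifolds $M_1,M_2,\dots$. By Theorem~\ref{ThmMaier} and scaling, $M_i$ carries a metric $g_i$ with $\lambda_{g_i}\geq i+1$. Let $\eta_i$ be given by Main Theorem~\ref{Main1}. Only finitely many of the conditions \eqref{EqDense} concern any bounded interval, so some $u\in\Mon$ satisfies all of them. For finitely many manifolds no scaling is needed, and we use the minimum of the $\eta_i$.
\end{proof}

The H\"older exponent in Main Theorem~\ref{Main1} cannot be raised above $1/2$, whatever $\eta$ is.

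\begin{MainThm}\label{Main3}
Let $h\in\mathcal C^\beta$, $\beta>1/2$, be a metric with a point singularity and with Dirac spectrum $u$. Then $\sharp\{j:|u(j)|\leq\lambda\}=O(\lambda^6)$ as $\lambda\to\infty$.
\end{MainThm}

\begin{Rem}[scope]
Some density condition is necessary. Test spinors supported in a ball away from $p$ show, by the min-max principle, that $[-\lambda,\lambda]$ contains at least $c\lambda^3$ eigenvalues for large $\lambda$. Our $\eta$ comes from a compactness argument and is not explicit, so we do not determine the optimal density. We also do not treat dimensions above three.
\end{Rem}

\begin{Rem}[intuitive explanation]
An oscillation of the metric with frequency $k$ and amplitude $k^{-1/2}$ acts on spinors like a real potential. A suitable concentrated potential traps spinors, and we call it a \emph{resonator}. Resonators serve two purposes. They create the eigenvalues that are missing. They also make the existing eigenvalues independently movable, so that each can be pushed onto a nearby value of $u$. We insert infinitely many resonators, converging to $p$.

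Several ingredients have predecessors. The quadratic effect of the metric on Dirac eigenvalues in dimension three was computed by Downes, Levitin and Vassiliev \cite{DLV}, and the use of ever faster oscillations goes back to Nash \cite{Nash}. Zero modes of radial scalar potentials appear in \cite{LY,NHS}. Adding eigenvalues by inserting small pieces is the method of \cite{Dahl}, and infinitely many small pieces are used in \cite{HSS,HKP,BK}. To keep eigenvalues exactly in place we use Arnold's transversality condition, as in \cite{CdV88}.
\end{Rem}

The paper is organized as follows. Section~\ref{SecFund} produces potentials from metrics, and Section~\ref{SecFam} introduces the transversality condition. Resonators are constructed and analysed in Section~\ref{SecRes}. Section~\ref{SecProof} contains the induction, and Section~\ref{SecSharp} proves Main Theorem~\ref{Main3}. Results quoted from the literature are stated in the appendix. With these preparations the main result follows at once.

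\begin{proof}[Proof of Main Theorem 1]
Theorem~\ref{ThmSeq} provides $\eta$ and, for every $u$ satisfying \eqref{EqDense}, a sequence of smooth metrics whose spectra eventually agree with $u$ on each bounded interval. By Theorem~\ref{ThmLimit} these metrics converge to a metric $h$ with all the stated properties.
\end{proof}

\section{Fundamental Results}\label{SecFund}

We fix $g,p,U,\delta,\alpha$ as in Main Theorem~\ref{Main1}. Principal $\operatorname{Spin}(3)$-bundles over $M$ are trivial, so there is a $g$-orthonormal frame $e^0$ that lifts to the spin structure. Any frame $e=(e_1,e_2,e_3)$ homotopic to $e^0$ is orthonormal for a unique metric $g_e$ and identifies its spinors with functions $M\to\HH$. Clifford multiplication by $e_a$ is left multiplication by the unit $i_a$, where $i_1i_2=i_3$. Scalars act from the right, and $\langle\psi,\xi\rangle=\int\bar\psi\xi$. (The other Clifford module changes the sign of the Dirac operator, which does not affect our theorems.)

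Write $[e_a,e_b]=\sum_cc_{abc}e_c$. The local formula for the spin connection gives
\begin{equation}\label{EqDirac}
D_e=\sum_a i_a\bigl(e_a+\tfrac12\Div e_a\bigr)+\tau(e),\qquad \tau(e)=-\tfrac14(c_{123}+c_{231}+c_{312}).
\end{equation}

\begin{Not}
Let $\F$ be the set of smooth frames $e$ homotopic to $e^0$ such that $g_e$ and $g$ have the same volume form, $e=e^0$ outside $U$, and $e-e^0$ vanishes to infinite order at $p$. We give $\F$ the $\mathcal C^\infty$-topology. All $D_e$, $e\in\F$, are self-adjoint on the same space $L^2=L^2(M,\HH)$ with domain $H^1$. Choose $\alpha\leq\alpha_1<\alpha_2<\dots$ with limit $1/2$, and set
\[
\|e-e'\|_n:=\|e-e'\|_{\mathcal C^{\alpha_n}(M)}+\|e-e'\|_{\mathcal C^n(M\setminus B_{1/n}(p))}+\sup\frac{|e-e'|}{\dist(\cdot,p)^n}.
\]
In this formula distances are truncated at $1$, so that the norms increase with $n$.
\end{Not}

\begin{Thm}[potentials from metrics]\label{ThmPot}
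Let $\Omega$ be a coordinate ball with closure in $U\setminus\{p\}$. Let $e_t\in\F$ and $V_t\in\mathcal C^\infty(M,\R)$ depend smoothly on $t$ in a compact ball of $\R^N$. Assume that $e_t|_\Omega$ is independent of $t$ and that all $V_t$ are supported in a fixed compact subset of $\Omega$. Then there are smooth families $e_{t,k}\in\F$, equal to $e_t$ outside $\Omega$, such that as $k\to\infty$:
\begin{enumerate}
\item $e_{t,k}\to e_t$ in $\mathcal C^\beta$ for every $\beta<1/2$, uniformly in $t$.
\item $D_{e_{t,k}}\to D_{e_t}+V_t$ in the norm of $B(H^1,L^2)$, uniformly in $t$ and together with the first $t$-derivatives.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $f$ be a coordinate function on $\Omega$, and write $e=e_t|_\Omega$. We will apply a field of endomorphisms of $TM$ to $e$. This commutes with rotating $e$ by a fixed map $\Omega\to\operatorname{SO}(3)$. Such a rotation conjugates the Dirac operators by a fixed function with values in the unit quaternions. Hence we may assume $e_1f=e_2f=0$. We denote the derivative along $e_3$ by a dot, so $\dot f\neq0$.

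Choose $\rho_1\in\mathcal C_c^\infty(\Omega)$ equal to $1$ on the supports of the $V_t$, and put $\rho_2:=-2V_t/\dot f$. Define
\[
X:=k^{-1/2}\begin{pmatrix}\rho_1\cos kf&\rho_2\sin kf\\ \rho_2\sin kf&-\rho_1\cos kf\end{pmatrix},\qquad S:=\exp X.
\]
The new frame $e'=e_{t,k}$ is given by $e'_3=e_3$ and $e_a'=\sum_{b\leq2}S_{ba}e_b$ for $a=1,2$. It lies in $\F$ because $\det S=1$. Its $\mathcal C^\beta$-distance from $e$ is $O(k^{\beta-1/2})$.

The matrices $S-1$, $e_1S$ and $e_2S$ are $O(k^{-1/2})$. Therefore $\Div e_a'=\Div e_a+O(k^{-1/2})$. Moreover $c'_{123}=c_{123}$, and
\[
c'_{231}+c'_{312}=c_{231}+c_{312}+(S^{-1}\dot S)_{21}-(S^{-1}\dot S)_{12}+O(k^{-1/2}).
\]
We calculate
\[
S^{-1}\dot S=\dot X-\tfrac12[X,\dot X]+O(k^{-1/2})=\dot X+\rho_1\rho_2\dot f\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O(k^{-1/2}).
\]
Since $\dot X$ is symmetric, it drops out, and $\tau(e')=\tau(e)+V_t+O(k^{-1/2})$. So all coefficients of $D_{e'}-D_e-V_t$ are $O(k^{-1/2})$. The parameter $t$ enters only through the amplitude $\rho_2$, so the same bounds hold for the $t$-derivatives.
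\end{proof}

\section{Families of Operators}\label{SecFam}

In this section an \emph{operator} is one of the form $P=D_e+V$ with $e\in\F$ and $V$ smooth and real. We write $E_b(P):=\ker(P-b)$.

\begin{Def}[reduction]
Let $b\in\R$, let $\xi_1,\dots,\xi_d\in H^1$ be linearly independent, and let $\Pi$ be the projection onto their orthogonal complement $Z\subset L^2$. The compression $\Pi(P-b):Z\cap H^1\to Z$ is self-adjoint. Suppose that it is invertible. Then there is a unique $\hat\xi_j\in\xi_j+Z\cap H^1$ with $\Pi(P-b)\hat\xi_j=0$. The Hermitian matrix
\[
\Mat_{ij}:=\langle\xi_i,(P-b)\hat\xi_j\rangle=\langle\hat\xi_i,(P-b)\hat\xi_j\rangle=\langle\hat\xi_i,(P-b)\xi_j\rangle
\]
is the \emph{reduction} of $P$ at $b$ with respect to $(\xi_j)$.
\end{Def}

This is the usual Schur complement. We have $E_b(P)=\{\sum\hat\xi_jq_j\mid\Mat q=0\}$, so $b$ has multiplicity $d$ exactly if $\Mat=0$. If $P$ varies, the derivative of $\hat\xi_j$ lies in $Z$, and therefore
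\begin{equation}\label{EqDer}
\dot\Mat_{ij}=\langle\hat\xi_i,\dot P\hat\xi_j\rangle.
\end{equation}

\begin{Def}[regular and stable]
Let $P_t$ be a smooth family of operators, with $t$ in an open subset of $\R^N$. A finite set $T$ of eigenvalues of $P_{t_0}$ is \emph{regular} at $t_0$ if the map
\begin{equation}\label{EqReg}
\R^N\to\bigoplus_{b\in T}\Herm(E_b(P_{t_0})),\qquad\dot t\mapsto\bigl(\langle\cdot,\dot P\,\cdot\rangle|_{E_b(P_{t_0})}\bigr)_{b\in T},
\end{equation}
is surjective. Here $\Herm$ denotes the real vector space of quaternionic Hermitian forms. The set $T$ is \emph{stable} for $e\in\F$ if it is regular for $D_{e_t}$ for some smooth family in $\F$ through $e$.
\end{Def}

\begin{Lem}\label{LemIFT}
Let $T$ be regular for $P_t$ at $t_0$.
\begin{enumerate}
\item Let $T'$ be obtained from $T$ by moving each element slightly. Then there is a parameter $t(T')$, continuous in $T'$ with $t(T)=t_0$, at which $T'$ is a regular set of eigenvalues with the original multiplicities.
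\item Near $t_0$, the parameters at which all elements of $T$ keep their multiplicities form a submanifold. Its tangent space is the kernel of \eqref{EqReg}, and $T$ is regular along it.
\item If $P_{t,k}\to P_t$ as in Theorem~\ref{ThmPot}, there are $t_k\to t_0$ such that $T$ is regular for $P_{t,k}$ at $t_k$, with the original multiplicities.
\end{enumerate}
\end{Lem}

\begin{proof}
For each $b\in T$ take the reduction with respect to a basis of $E_b(P_{t_0})$. It is defined at all points near $b$ and for all operators near $P_{t_0}$ in $B(H^1,L^2)$, and it depends smoothly on both. By \eqref{EqDer} these matrices together form a submersion in $t$ that vanishes at $t_0$. The first two claims follow from the implicit function theorem. The third holds because a zero of a submersion persists under $\mathcal C^1$-small perturbations.
\end{proof}

Combining the last claim with Theorem~\ref{ThmPot} gives the following.

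\begin{Cor}\label{CorConvert}
Let $P_t=D_{e_t}+V_t$ be as in Theorem~\ref{ThmPot}, with $\overline\Omega\subset B_{1/n}(p)$, and let $T$ be regular at $t_0$. Then there is $e'\in\F$ for which $T$ is stable with the same multiplicities, and for which $\|e'-e_{t_0}\|_n$ and $\|D_{e'}-P_{t_0}\|_{B(H^1,L^2)}$ are as small as we wish.
\end{Cor}

By Theorem~\ref{ThmKato}, the eigenvalues of $D_{e'}$ in a bounded interval and its eigenspaces for $b\in T$ are then close to those of $P_{t_0}$.

\section{Resonators}\label{SecRes}

We first construct a model on $\R^3=\operatorname{Im}\HH$. Put $D_0=\sum i_a\partial_a$, $r=|y|$ and $\omega=y/r$.

\begin{Thm}[model resonator]\label{ThmModel}
Let $m\geq2$. There are $V_0\in\mathcal C_c^\infty(\R^3,\R)$ and smooth solutions $\varphi_1,\dots,\varphi_m,v$ of $(D_0+V_0)\zeta=0$ with the following properties.
\begin{enumerate}
\item $\varphi_i=O(r^{-3})$ and $v-1=O(r^{-2})$, and their first derivatives decay one order faster. The $\varphi_i$ are orthonormal in $L^2(\R^3)$.
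\item Every solution in $L^6(\R^3)$ is a linear combination of the $\varphi_i$.
\item The map $(A,\Gamma):\mathcal C_c^\infty(\R^3,\R)\to\Herm(\HH^m)\times\HH^m$ given by
\[
A(w)_{ij}:=\int w\,\bar\varphi_i\varphi_j,\qquad\Gamma(w)_i:=\int w\,\bar\varphi_iv
\]
is surjective.
\end{enumerate}
\end{Thm}

\begin{proof}
Set $\ell:=m-1\geq1$, and let $\mathcal P_k$ be the space of monogenic polynomials of degree $k$ from Theorem~\ref{ThmMono}.

\step{1}{separation of variables}
For $Q\in\mathcal P_k$ one has $D_0(yQ)=-(2k+3)Q$. Hence, for radial $V_0$, the spinor $(F(r)+G(r)\omega)Q$ with real $F,G$ is a solution if and only if
\[
F'=-V_0G,\qquad G'=V_0F-\frac{2k+2}{r}G.
\]
Let $V_0=c\rho(r)$, where $c>0$ and $\rho$ is smooth, has integral $1$, is positive on $(1,1+\kappa)$ and vanishes elsewhere. We take $\kappa:=1/(2m)$. Let $(F_k,G_k)$ be the solution that equals $(1,0)$ for $r\leq1$. Its argument $\vartheta_k$ satisfies
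\[
\vartheta_k'=V_0-\frac{k+1}{r}\sin2\vartheta_k,\qquad\vartheta_k(1)=0.
\]
In particular $|\vartheta_k(1+\kappa)-c|\leq1/2$ for $k\leq\ell$. So we can choose $c$ with $\vartheta_\ell(1+\kappa)=\pi/2$.

On $(1,1+\kappa)$ every $\vartheta_k$ is positive and can cross a multiple of $\pi/2$ only upwards. Thus $0<\vartheta_\ell<\pi/2$ on this interval, and comparison with $\vartheta_\ell$ gives
\[
0<\vartheta_k(1+\kappa)<\tfrac\pi2\quad(k>\ell),\qquad\tfrac\pi2<\vartheta_k(1+\kappa)\leq\tfrac\pi2+1\quad(k<\ell).
\]
For $r\geq1+\kappa$ the function $F_k$ is constant and $G_k$ is a multiple of $r^{-2k-2}$. We have shown that this constant vanishes exactly for $k=\ell$.

Put $\varphi_i:=(F_\ell+G_\ell\omega)Q_i$ for a basis $Q_1,\dots,Q_m$ of $\mathcal P_\ell$ that makes these spinors orthonormal. Put $v:=(F_0+G_0\omega)/F_0(\infty)$. Then (1) holds. By Theorem~\ref{ThmMono}, any solution decomposes into terms $(F_k+G_k\omega)Q$ with $Q\in\mathcal P_k$. If it lies in $L^6$, so does each term. This forces $k=\ell$ and proves (2).

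\step{2}{linear relations}
If (3) fails, there are a Hermitian matrix $C$ and $q\in\HH^m$, not both zero, such that
\[
\sum_{i,j}\varphi_iC_{ij}\bar\varphi_j+\re\Bigl(\bar v\sum_i\varphi_iq_i\Bigr)=0\qquad\text{on }\R^3.
\]
Write $Q=\sum Q_iq_i$. For $r<1$ the two terms are homogeneous of the different degrees $2\ell$ and $\ell$. Therefore $\sum Q_iC_{ij}\bar Q_j=0$ and $\re Q=0$. For large $r$ the relation now reduces to $\re(yQ)=0$. An imaginary monogenic polynomial is a curl-free vector field. So $Q$ is the gradient of a homogeneous polynomial $H$, and Euler's identity gives $(\ell+1)H=-\re(yQ)=0$. Hence $q=0$.

\step{3}{the quadratic part}
It remains to show that $C\mapsto\sum Q_iC_{ij}\bar Q_j$ is injective. This map takes values in the real homogeneous polynomials of degree $2\ell$. Both spaces have dimension $m(2m-1)$, so it suffices to prove surjectivity.

The image is spanned by the functions $|Q|^2$, $Q\in\mathcal P_\ell$, and is invariant under rotations. We restrict it to $S^2$. Since $(y_1-i_3y_2)^\ell\in\mathcal P_\ell$, it contains $s_\ell$, where $s_k:=(1-y_3^2)^k$. By
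\[
\Delta_{S^2}s_k=4k^2s_{k-1}-2k(2k+1)s_k
\]
it contains all $s_k$ with $k\leq\ell$. Hence it contains the zonal harmonics of degrees $0,2,\dots,2\ell$. Their rotations span all homogeneous polynomials of degree $2\ell$.
\end{proof}

Next we place a small copy of the model in $M$.

\begin{Not}\label{NotGlue}
Fix $e\in\F$, a stable set $T$ for $e$, integers $m\geq2$ and $n\geq1$, and a point $x\neq p$ in $U\cap B_{1/n}(p)$. Write $D:=D_e$ and $E_b:=E_b(D)$.

The set $T$ is regular for a family $e_s=\exp(\sum s_jY_j)e$ with trace-free endomorphism fields $Y_j$. After an integration by parts, \eqref{EqReg} is given by integrals of the $Y_j$ against smooth tensors. So we may cut off the $Y_j$ near $x$ without losing surjectivity. After discarding parameters, \eqref{EqReg} is an isomorphism, which we call $L$.

Choose a normal coordinate ball $\Omega$ for $g_e$ around $x$, with coordinate $y$ and with closure in $(U\cap B_{1/n}(p))\setminus\{p\}$, on which $e_s=e$. On $\Omega$ we trivialize the spinors by radial parallel transport. Then
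\[
D=D_0+O(|y|^2)\,\partial+O(|y|),
\]
and the volume density is $1+O(|y|^2)$. Let $\chi\in\mathcal C_c^\infty(\Omega)$ equal $1$ near $x$. Fix a subspace $\mathcal W\subset\mathcal C_c^\infty(\R^3,\R)$ on which $(A,\Gamma)$ is bijective. For $w\in\mathcal W$, small $\eps>0$ and a smooth spinor $\psi$, define
\begin{align*}
P&:=D_{e_s}+\eps^{-1}V_0(y/\eps)+w(y/\eps),\qquad s=\eps^{3/2}\sigma,\\
\varphi_i^\eps&:=\eps^{-3/2}\chi\,\varphi_i(y/\eps),\qquad J\psi:=\psi+\chi\,(v(y/\eps)-1)\psi(x).
\end{align*}
Every $\xi\in H^1$ splits as $\xi=\sum_i\varphi_i^\eps q_i+\xi^\perp$, with $\xi^\perp$ orthogonal to all $\varphi_i^\eps$. We set $\|\xi\|_P:=\|\xi\|+\|P\xi\|$. All estimates in this section refer to $\eps\to0$ and are uniform for bounded $(\sigma,w)$.
\end{Not}

The $\varphi_i^\eps$ tend weakly to zero and are orthonormal up to $O(\eps^2)$. We also have
\begin{equation}\label{EqQuasi}
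\|P\varphi_i^\eps-w(y/\eps)\varphi_i^\eps\|=O(\eps),\qquad\|J\psi-\psi\|+\|PJ\psi-D\psi\|=O(\eps^{3/2}).
\end{equation}
The first estimate holds because $r\varphi_i$ and $r^2\partial\varphi_i$ are square integrable. For the second, note that $v-1\in L^2$ and
\[
PJ\psi-D\psi=(D_{e_s}-D)\psi+\eps^{-1}V_0(y/\eps)(\psi-\psi(x))+w(y/\eps)J\psi+O_{L^2}(\eps^2).
\]
The first term on the right is $O(|s|)$. The next two are bounded and supported in a ball of radius $O(\eps)$.

\begin{Lem}[a priori estimate]\label{LemApriori}
For small $\eps$ and all $\xi\in H^1$ we have $\|\xi^\perp\|_{H^1}\leq C\|\xi\|_P$. Consequently, for fixed $R$,
\begin{equation}\label{EqLocal}
\|\xi^\perp\|_{L^2(|y|\leq R\eps)}=O(\eps)\|\xi\|_P,\qquad\langle\varphi_i^\eps,P\xi\rangle=(A(w)q)_i+O(\eps)\|\xi\|_P.
\end{equation}
\end{Lem}

\begin{proof}
Since $\|\varphi_i^\eps\|_P$ is bounded, we may assume $\xi=\xi^\perp$. Suppose that $\|\xi_\eps\|_{H^1}=1$ and $\|\xi_\eps\|_P\to0$ along a sequence $\eps\to0$. By the elliptic estimate for $D_{e_s}$, the norm of $\eps^{-1}V_0(y/\eps)\xi_\eps$ stays bounded below.

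The functions $\zeta_\eps(z):=\eps^{1/2}(\chi\xi_\eps)(\eps z)$ are bounded in $L^6(\R^3)$, and their gradients are bounded in $L^2(\R^3)$. A subsequence converges weakly in $L^6$ and strongly in $L^2_{\mathrm{loc}}$. Its limit $\zeta$ satisfies $(D_0+V_0)\zeta=0$ and $V_0\zeta\neq0$. Since $\varphi_i\in L^{6/5}$, the relations $\langle\varphi_i^\eps,\xi_\eps\rangle=0$ imply $\int\bar\varphi_i\zeta=0$. This contradicts Theorem~\ref{ThmModel}(2).

The first part of \eqref{EqLocal} now follows from $H^1\subset L^6$ and H\"older's inequality. The second follows from the first and \eqref{EqQuasi}.
\end{proof}

So $P$ behaves like the operator $D\oplus A(w)$ on $L^2\oplus\HH^m$. To make this precise, let $\eps\to0$ and $A(w)\to A$, and let $\|\xi_\eps\|_P$ be bounded. Along a subsequence, $(\xi_\eps^\perp,q)$ converges in $L^2\oplus\HH^m$ to some $(\xi_\infty,q_\infty)$ with $\xi_\infty\in H^1$. We call this pair the \emph{limit} of $\xi_\eps$. Inner products pass to the limit, and \eqref{EqQuasi}, \eqref{EqLocal} give
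\begin{equation}\label{EqLimit}
\langle J\psi,P\xi_\eps\rangle\to\langle\psi,D\xi_\infty\rangle,\qquad\langle\varphi_i^\eps,P\xi_\eps\rangle\to(Aq_\infty)_i.
\end{equation}
In particular, orthonormal eigenspinors of $P$ with bounded eigenvalues have orthonormal eigenvectors of $D\oplus A$ as limits. This proves the following.

\begin{Cor}[no further eigenvalues]\label{CorCount}
Let $\eps\to0$ and $A(w)\to A$. In any compact interval, $P$ eventually has at most as many eigenvalues as $D\oplus A$, counted with multiplicity.
\end{Cor}

\begin{Lem}\label{LemRed}
Let $b_0\in\R$, $b=b_0+O(\eps^{3/2})$ and $I\subset\{1,\dots,m\}$. Assume that $A(w)$ is block diagonal with respect to $I$ and its complement $I^c$, and that the $I^c$-block of $A(w)-b_0$ has a uniformly bounded inverse. Let $(\psi_j)$ be an orthonormal basis of $E_{b_0}$, possibly empty.

Then for small $\eps$ the reduction of $P$ at $b$ with respect to the $J\psi_j$ and the $\varphi_i^\eps$, $i\in I$, is defined. Denote the corrected vectors by $\hat\psi$, for $\psi\in E_{b_0}$, and by $\hat\varphi_i$. They satisfy:
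\begin{enumerate}
\item $\|\hat\varphi_i\|_P=O(1)$ and $\|\hat\varphi_i-\varphi_i^\eps\|\to0$.
\item $\|\hat\psi-J\psi\|_P=O(\eps^{3/2})$, and $\hat\psi\to\psi$ in $H^1$ outside $\Omega$.
\item Let $\eps^{3/2}\beta_i$ be the coefficient of $\varphi_i^\eps$ in $\hat\psi-J\psi$. Then $\beta$ is bounded, $\beta_i\to0$ for $i\in I$, and
\[
\hat\psi(\eps z)=v(z)\psi(x)+\sum_i\varphi_i(z)\beta_i+o(1)\qquad\text{in }L^2_{\mathrm{loc}}(\R^3).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The chosen vectors are almost orthonormal and have bounded $\|\cdot\|_P$. Hence
\begin{equation}\label{EqOff}
\|(1-\Pi)(P-b)\xi\|\leq C\|\xi\|\qquad\text{for }\xi\in Z\cap H^1.
\end{equation}
Consider a sequence $\xi_\eps$ with $\|\xi_\eps\|_P$ bounded and $\Pi(P-b)\xi_\eps\to0$. By \eqref{EqLimit} its limit satisfies $(D-b_0)\xi_\infty\in E_{b_0}$ and $((A-b_0)q_\infty)_i=0$ for $i\notin I$. Thus $\xi_\infty\in E_{b_0}$, and $q_\infty$ is supported in $I$. So the limit is determined by the inner products of $\xi_\eps$ with the chosen vectors.

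For unit vectors $\xi_\eps\in Z$ the limit would therefore be zero, which is absurd. Hence the compression is invertible, with uniformly bounded inverse. Together with \eqref{EqOff} and \eqref{EqQuasi}, this gives the bounds on $\|\cdot\|_P$ in (1) and (2). Taking $\xi_\eps=\hat\varphi_i$ shows that $\hat\varphi_i$ and $\varphi_i^\eps$ have the same limit, which proves (1). The remaining claims follow from Lemma~\ref{LemApriori} applied to $\hat\psi-J\psi\in Z$.
\end{proof}

\section{Proof of Main Theorem 1}\label{SecProof}

The induction uses two operations on smooth metrics. The first adds an eigenvalue. The second widens the interval in which the spectrum is under control.

\begin{Def}[settled pairs]
A pair $(e,\Lambda)\in\F\times\R$ is \emph{settled} if the eigenvalues of $D_e$ in the \emph{window} $[-\Lambda,\Lambda]$ lie in its interior and form a stable set. For $\Lambda<0$ the window is empty. A frame $e'\in\F$ is \emph{$(n,\theta)$-close} to $(e,\Lambda)$ if $\|e'-e\|_n<\theta$ and, for each $b$ in the window, every unit vector of $E_b(D_e)$ has distance less than $\theta$ from $E_b(D_{e'})$.
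\end{Def}

\begin{Thm}[adding an eigenvalue]\label{ThmAdd}
Let $(e,\Lambda)$ be settled, let $a\in(-\Lambda,\Lambda)$ have multiplicity $0$ or $1$, and let $\nu\geq1$. For all $n$ and $\theta>0$ there is an $(n,\theta)$-close frame $e'$ such that $(e',\Lambda)$ is settled, the multiplicity of $a$ has increased by $\nu$, and the spectrum in the window is otherwise unchanged.
\end{Thm}

\begin{proof}
\step{1}{parameters}
Let $T$ be the set of eigenvalues in the window. We use Notation~\ref{NotGlue} with $m=\nu+1$. If $a\in T$, let $\psi_a$ be a unit vector in $E_a$, and choose $x$ with $\psi_a(x)\neq0$. This is possible by unique continuation. For $A'\in\Herm(\HH^\nu)$ and $\Gamma'\in\HH^\nu$ define $w\in\mathcal W$ by
\[
A(w)=\begin{pmatrix}a+A'&0\\0&\Lambda+1\end{pmatrix},\qquad\Gamma(w)=\begin{pmatrix}\Gamma'\\0\end{pmatrix}.
\]
We require $\|A'\|\leq\kappa$, where $0<\kappa<\dist(a,T\setminus\{a\})$ is fixed.

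Apply Lemma~\ref{LemRed} at each $b\in T\setminus\{a\}$ with $I=\emptyset$, and at $a$ with $I=\{1,\dots,\nu\}$. We obtain reductions $\Mat_b$. We label their blocks by the types of basis vectors and set
\[
F_\eps(\sigma,\Gamma',A'):=\Bigl(\eps^{-3/2}(\Mat_b^{\psi\psi})_{b\in T},\;\eps^{-3/2}\Mat_a^{\varphi\psi},\;\Mat_a^{\varphi\varphi}\Bigr).
\]
If $a\notin T$, we put $\Gamma'=0$ and omit the middle variable and the middle component.

\step{2}{the differential}
We use \eqref{EqDer} with $\dot P=\eps^{3/2}\dot D+\dot w(y/\eps)$. Here $\dot D$ is the derivative of $s\mapsto D_{e_s}$ in the direction $\dot\sigma$. It is a first order operator supported outside $\Omega$. For $\psi,\psi'\in E_b$, Lemmas~\ref{LemApriori} and~\ref{LemRed} give
\begin{align*}
\eps^{-3/2}\langle\hat\psi,\dot P\hat\psi'\rangle&=\langle\hat\psi,\dot D\hat\psi'\rangle+O(\eps^{3/2})=(L\dot\sigma)(\psi,\psi')+o(1),\\
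\eps^{-3/2}\langle\hat\varphi_i,\dot P\hat\psi_a\rangle&=\Gamma(\dot w)_i\psi_a(x)+(A(\dot w)\beta)_i+o(1)=\dot\Gamma'_i\psi_a(x)+o(1),\\
\langle\hat\varphi_i,\dot P\hat\varphi_j\rangle&=\dot A'_{ij}+o(1).
\end{align*}
In the second line we used that $A(\dot w)$ is supported in $I\times I$ and that $\beta_j\to0$ for $j\in I$. So for every $K$ we have
\[
F_\eps(\sigma,\Gamma',A')=F_\eps(0)+(L\sigma,\;\Gamma'\psi_a(x),\;A')+o(1)
\]
in $\mathcal C^1$ on the set $|\sigma|,|\Gamma'|\leq K$, $\|A'\|\leq\kappa$. The linear map on the right is an isomorphism.

\step{3}{conclusion}
The first two components of $F_\eps(0)$ are bounded by \eqref{EqQuasi}. The third tends to zero by \eqref{EqLocal} and Lemma~\ref{LemRed}(1). Fix $K$ large. Then for small $\eps$ the map $F_\eps$ has a zero with invertible differential.

At this zero all reductions vanish. So $T\cup\{a\}$ is a regular set of eigenvalues of $P$ with the desired multiplicities. By Corollary~\ref{CorCount} the window contains no other eigenvalue. For $b\in T$ and $\psi\in E_b$ we have $\hat\psi\in E_b(P)$ and $\hat\psi\to\psi$. Also $e_s\to e$ in $\F$. We fix $\eps$ small and apply Corollary~\ref{CorConvert}.
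\end{proof}

\begin{Thm}[widening the window]\label{ThmWiden}
Let $(e,\Lambda)$ be settled, and let $\Lambda'>\max(\Lambda,0)$ with $\pm\Lambda'\notin\spec D_e$. For all $n$ and $\theta>0$ there is an $(n,\theta)$-close frame $e'$ such that $(e',\Lambda')$ is settled, the spectrum in $[-\Lambda,\Lambda]$ is unchanged including multiplicities, and all other eigenvalues in $[-\Lambda',\Lambda']$ are simple.
\end{Thm}

\begin{proof}
\step{1}{strategy}
Let $T\subset(-\Lambda',\Lambda')$ be stable for $e$. Let $\lambda\notin T$ be a further eigenvalue in this interval, of multiplicity $d$. We will find a frame for which $T$ is still stable, with the same multiplicities, and for which the following holds.
\begin{itemize}
\item If $d\geq2$, then $\lambda$ has split into at least two distinct eigenvalues.
\item If $d=1$, then $\lambda$ has moved to some $\lambda'$ such that $T\cup\{\lambda'\}$ is stable.
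\end{itemize}
The frame (in the norm $\|\cdot\|_n$), the eigenspaces for $T$, and the list of eigenvalues in $[-\Lambda',\Lambda']$ will change arbitrarily little.

This operation increases the sum of $\sharp T$ and the number of distinct eigenvalues in $[-\Lambda',\Lambda']$. It preserves their total multiplicity. So if we start with the eigenvalues in $[-\Lambda,\Lambda]$ as $T$, a bounded number of repetitions proves the theorem.

\step{2}{a resonator outside the window}
Use Notation~\ref{NotGlue} with $m=\sharp T+2$ and with a point $x$ at which some element of $E_\lambda$ is non-zero. Choose distinct numbers $a_1,\dots,a_m>\Lambda'+1$. By partial fractions there are $c_i\in\R$ such that
\[
f(z):=\sum_i\frac{c_i}{z-a_i}\qquad\text{satisfies}\qquad f|_T=0,\quad f(\lambda)=1.
\]
For a large number $K$, define $w_0,w_1\in\mathcal W$ by
\[
A(w_0)=\diag(a_i),\quad\Gamma(w_0)_i=K,\qquad A(w_1)=0,\quad\Gamma(w_1)_i=c_i.
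\]
We regard $P$, with $w=w_0+tw_1$, as a family in $(s,t)$.

Let $t=0$, and apply Lemma~\ref{LemRed} with $I=\emptyset$ at each $b\in T$. As in the previous proof, the map $\sigma\mapsto\eps^{-3/2}(\Mat_b)_{b\in T}$ is bounded at $0$ and its differential tends to $L$. So it vanishes at some bounded $\sigma$. For the resulting operator $P_0$, the set $T$ is regular with the original multiplicities, and its eigenspaces converge to those of $D$.

By \eqref{EqQuasi} and Corollary~\ref{CorCount}, the eigenvalues of $P_0$ in $[-\Lambda',\Lambda']$, listed with multiplicity, are those of $D$ up to $O(\eps^{3/2})$. If $\lambda$ has split, we finish by Corollary~\ref{CorConvert}. So assume that $P_0$ has an eigenvalue $\lambda'=\lambda+O(\eps^{3/2})$ of multiplicity $d$. Then the reduction at $\lambda'$ with respect to $JE_\lambda$ vanishes as well.

\step{3}{the response of the resonator}
In the rest of the proof, $O(1)$ denotes a quantity whose upper limit as $\eps\to0$ is bounded independently of $K$. Let either $b\in T$ and $\psi\in E_b$, or $b=\lambda'$ and $\psi\in E_\lambda$, with $\|\psi\|=1$. Then $(P_0-b)\hat\psi=0$, and \eqref{EqLocal} yields
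\[
0=\eps^{-3/2}\langle\varphi_i^\eps,(P_0-b)J\psi\rangle+(a_i-b)\beta_i+o(1).
\]
The potential $w_0$ contributes $K\psi(x)+o(1)$ to the first term. The operator $D_{e_s}-D$ contributes nothing, as it vanishes on $\Omega$. The shift $\lambda'-\lambda$ contributes $o(1)$, and the rest is $O(1)$ by \eqref{EqQuasi} with $(\sigma,w)=0$. Hence
\[
\beta_i=\frac{K\psi(x)}{b-a_i}+O(1).
\]
Let $\psi'$ be a second unit vector in the same eigenspace. From Lemma~\ref{LemRed}(3) and $A(w_1)=0$ we obtain
\begin{equation}\label{EqResponse}
\eps^{-3}\langle\hat\psi,w_1(y/\eps)\hat\psi'\rangle=2Kf(b)\,\overline{\psi(x)}\,\psi'(x)+O(1).
\end{equation}

\step{4}{moving one eigenvalue}
For $b\in T$ the form \eqref{EqResponse} is $O(1)$, and the $s$-derivative of $(\Mat_b)_{b\in T}$ tends to $L$. So there is $\dot s=O(1)$ such that $(\dot s,\dot t)=(\dot s,\eps^{-3})$ lies in the kernel of \eqref{EqReg} for $T$. On $E_{\lambda'}(P_0)$ this direction induces the form
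\[
2K\,\overline{\psi(x)}\,\psi'(x)+O(1),
\]
whose leading term has rank one. We fix $K$ large and then $\eps$ small.

If $d=1$, this form is non-zero, and therefore $T\cup\{\lambda'\}$ is regular. If $d\geq2$, it is not a multiple of the inner product. In that case we move a little in this direction along the submanifold of Lemma~\ref{LemIFT}(2). Then $T$ stays regular, and $\lambda'$ splits by first order perturbation theory. In both cases Corollary~\ref{CorConvert} gives the required frame.
\end{proof}

To obtain an $\eta$ that does not depend on $u$, we apply these operations to compact families.

\begin{Def}[cells]
A \emph{cell} is a continuous family $(e_t,\Lambda)_{t\in Q}$ of settled pairs, with $\Lambda$ fixed and $Q\subset\R^N$ compact, such that $t_1,\dots,t_N$ are the distinct eigenvalues of $D_{e_t}$ in the window and their multiplicities do not depend on $t$. A settled pair \emph{fits} $u\in\Mon$ if every eigenvalue $b$ in its window is a value of $u$ and has multiplicity $1$ or $\sharp u^{-1}(b)$. We call $\sharp u^{-1}(b)$ the \emph{full multiplicity} of $b$.
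\end{Def}

By Lemma~\ref{LemIFT}(1) and Theorem~\ref{ThmKato}, every settled pair lies in a cell whose set $Q$ is a neighbourhood of its vector of eigenvalues.

\begin{Thm}\label{ThmSeq}
There are finite sets $\mathcal Z_0,\mathcal Z_1,\dots$ of cells, numbers $\theta_1,\theta_2,\ldots>0$, and a continuous function $\eta>0$ with the following property. For every $u$ satisfying \eqref{EqDense} there are pairs $(e^n,\Lambda_n)$, starting with the frame $e^0$, such that:
\begin{enumerate}
\item $(e^n,\Lambda_n)$ belongs to a cell in $\mathcal Z_n$ and fits $u$.
\item $e^n$ is $(n,\theta_n)$-close to $(e^{n-1},\Lambda_{n-1})$, and $\Lambda_n\to\infty$.
\item Each value of $u$ is an eigenvalue of $D_{e^n}$ of full multiplicity for all large $n$.
\end{enumerate}
The number $\theta_n$ may be chosen freely once $\mathcal Z_{n-1}$ is known.
\end{Thm}

\begin{proof}
Let $\mathcal Z_0$ consist of the single pair $(e^0,\lambda_g-1)$. Its window contains no eigenvalue. We construct $\mathcal Z_n$ from $\mathcal Z_{n-1}$.

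\step{1}{$n$ odd}
Consider a member $(e_t,\Lambda)$ of a cell in $\mathcal Z_{n-1}$ with parameter set $Q$. Apply Theorem~\ref{ThmWiden} with some $\Lambda'\in(\Lambda+1,\Lambda+2)$. Let $s$ be the vector of the simple eigenvalues of the new frame that lie in the new window but not in the old one. Put the new pair into a cell $(e'_{t',s'},\Lambda')$, where $(t',s')$ ranges over a neighbourhood of $(t,s)$.

By continuity there is $\rho>0$ such that $e'_{t',s'}$ is defined and $(n,\theta_n)$-close to $(e_{t'},\Lambda)$ whenever $t'\in Q$, $|t'-t|_\infty<\rho$ and $|s'-s|_\infty\leq\rho$. Finitely many of these neighbourhoods cover $Q$. Let $\mathcal Z_n$ consist of the finitely many cells obtained in this way, and let $\eta_n$ be the least of the corresponding numbers $\rho$.

Suppose that $u(\Z)$ comes within $\eta_n$ of every entry of the finitely many vectors $s$. Then we can choose $s'$ with entries in $u(\Z)$. So every member of a cell in $\mathcal Z_{n-1}$ that fits $u$ has a successor in $\mathcal Z_n$ that fits $u$.

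\step{2}{$n$ even}
For a cell in $\mathcal Z_{n-1}$, consider the triples $(t,a,\nu)$ with $t\in Q$ and $1\leq\nu\leq n$ such that
\begin{itemize}
\item either $a=t_i$ is a simple eigenvalue,
\item or $|a|\leq\Lambda-1$ and $|a-t_i|\geq1/n$ for all $i$.
\end{itemize}
They form a compact set. Apply Theorem~\ref{ThmAdd} to each triple, and put the result into a cell as in Step 1. This cell also contains an $(n,\theta_n)$-close solution for all nearby triples. So finitely many cells suffice. Together with the cells of $\mathcal Z_{n-1}$ they form $\mathcal Z_n$.

Given $u$, fix an enumeration of $u(\Z)$ by the natural numbers. Call a value $a$ \emph{eligible} if it does not yet have full multiplicity, $|a|\leq\Lambda_{n-1}-1$, $\sharp u^{-1}(a)\leq n$, and all other values of $u$ have distance at least $1/n$ from $a$. We raise the first eligible value to its full multiplicity. If there is none, we keep the previous pair.

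\step{3}{conclusion}
Every odd step increases $\Lambda$ by more than $1$. So the entries of all the vectors $s$, over all odd $n$, form a locally finite family. It is contained in $\{|\lambda|>\lambda_g-1\}$. Choose a continuous $\eta>0$ that is at most $\eta_n$ at the entries used in step $n$.

Then \eqref{EqDense} allows us to carry out every step. No step moves an eigenvalue in the current window or lowers its multiplicity. Each value of $u$ eventually has full multiplicity or stays eligible, and it has only finitely many predecessors in the enumeration. This proves (3).
\end{proof}

We now fix the numbers $\theta_n$. By compactness and elliptic regularity, there is a common bound $C_n$ for the sup norms of all unit eigenspinors belonging to the windows of the cells in $\mathcal Z_n$. For $n\geq1$ we choose
\begin{equation}\label{EqRates}
0<r_n\leq\frac1{n(1+C_n^2)},\qquad\theta_{n+1}\leq\min\Bigl(\frac{\theta_n}2,\frac{r_n}{2n}\Bigr).
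\end{equation}

\begin{Thm}\label{ThmLimit}
If $\theta_1$ is small enough, the frames $e^n$ converge to a frame $e^\infty$, and $h:=g_{e^\infty}$ has all the properties stated in Main Theorem~\ref{Main1}.
\end{Thm}

\begin{proof}
\step{1}{the metric}
The sequence $(e^n)$ is Cauchy in every norm $\|\cdot\|_N$, and $\|e^\infty-e^0\|_1\leq2\theta_1$. The limit has volume one and is therefore a frame. So $h$ is a metric with a point singularity at $p$, and it satisfies (1) and (2) of Main Theorem~\ref{Main1}. On $M\setminus\{p\}$ the coefficients of $D_{e^n}$ converge locally smoothly to those of $D^h$.

\step{2}{the eigenspaces}
Let $b\in u(\Z)$, and let $\Pi_b^n$ be the projection onto $E_b(D_{e^n})$. For large $n$ its rank is $\sharp u^{-1}(b)$. Since the ranks agree, closeness gives $\|\Pi_b^{n+1}-\Pi_b^n\|\leq\theta_{n+1}$. So the $\Pi_b^n$ converge to a projection $\Pi_b$ of the same rank, and
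\[
\|\Pi_b^n-\Pi_b\|\leq2\theta_{n+1}\leq r_n/n.
\]
The images of the $\Pi_b$ are mutually orthogonal. Their elements solve $D^h\psi=b\psi$ weakly on $M\setminus\{p\}$, and hence they are smooth there.

\step{3}{the domain}
Let $\psi=\Pi_b\psi$ be a unit vector. Choose cut-off functions $\chi_n$ that vanish on $B_{r_n}(p)$, equal $1$ outside $B_{2r_n}(p)$, and satisfy $|d\chi_n|\leq2/r_n$. Comparing $\psi$ with $\Pi_b^n\psi$ we obtain
\[
\|(D^h-b)(\chi_n\psi)\|\leq\frac C{r_n}\|\psi\|_{L^2(B_{2r_n}(p))}\leq C'\Bigl(C_nr_n^{1/2}+\frac1n\Bigr).
\]
The right side tends to zero by \eqref{EqRates}. So $\psi$ is an eigenspinor of the closure of $D^h$ on $\mathcal C_c^\infty(M\setminus\{p\})$.

\step{4}{completeness}
Let $\xi\in\mathcal C_c^\infty(M\setminus\{p\})$. Then $\|D_{e^n}\xi\|\leq C_\xi$ for all $n$. Fix $R>0$. For large $n$, the spectral projection of $D_{e^n}$ for $[-R,R]$ is the finite sum of the $\Pi_b^n$ with $b\in u(\Z)$ and $|b|\leq R$. Letting $n\to\infty$ we find
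\[
\Bigl\|\xi-\sum_{|b|\leq R}\Pi_b\xi\Bigr\|\leq\frac{C_\xi}R.
\]
Such $\xi$ are dense in $L^2$, so $\sum_b\Pi_b=1$. Thus the closure of $D^h$ is a closed symmetric operator with an orthonormal basis of eigenvectors. It is therefore self-adjoint, and its eigenvalues with multiplicities are exactly the $u(j)$.
\end{proof}

\section{The H\"older Exponent}\label{SecSharp}

\begin{proof}[Proof of Main Theorem 3]
Apply the Gram--Schmidt process to a smooth frame that lifts to the spin structure. This gives an $h$-orthonormal frame $e\in\mathcal C^\beta$ that is smooth away from $p$. After conjugation by the square root of the volume density, $D^h$ is given by \eqref{EqDirac}, with the divergence taken for a fixed smooth volume form.

Fix $1/2<\gamma<\min(\beta,1)$. Multiplication by a $\mathcal C^\gamma$-function is bounded on $H^{1/2}$, and by duality on $H^{-1/2}$. The operator $D_e$ is a finite sum of terms of the forms
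\[
f_1,\qquad f_1\partial,\qquad f_1(\partial f_2)=f_1\circ\partial\circ f_2-f_1f_2\,\partial.
\]
Here $\partial$ is a smooth vector field, and the $f_i$ are smooth functions of the point and of the value of $e$ at that point. So $e\mapsto D_e$ is continuous from $\mathcal C^\gamma$ to $B(H^{1/2},H^{-1/2})$.

Approximate $e$ in $\mathcal C^\gamma$ by smooth frames $e'$. G\aa rding's inequality gives
\[
\|\psi\|_{H^{1/2}}\leq C\|D_{e'}\psi\|_{H^{-1/2}}+C(e')\|\psi\|,
\]
where $C$ depends only on the ellipticity constant. For $e'$ close to $e$ we can absorb $D_e-D_{e'}$ into the left side. We obtain $\|\psi\|_{H^{1/2}}\leq C'(\|D_e\psi\|+\|\psi\|)$ on $\mathcal C_c^\infty(M\setminus\{p\})$, and hence on the domain of the closure.

On the span of the eigenspinors with $|u(j)|\leq\lambda$ we thus have $\|\psi\|_{H^{1/2}}\leq C'(1+\lambda)\|\psi\|$. By the min-max principle and Weyl's law for a smooth Laplacian, this span has dimension $O(\lambda^6)$.
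\end{proof}

\appendix
\section{Appendix}

Apart from standard elliptic theory and unique continuation for eigenspinors, we have used the following results.

\begin{Thm}[{\cite[IV, Thms.~2.14 and 3.16]{Kato}}]\label{ThmKato}
Let $P_0$ be self-adjoint on $L^2$ with domain $H^1$. Let $I$ be a compact interval whose end points are not eigenvalues of $P_0$. For self-adjoint $P$ near $P_0$ in $B(H^1,L^2)$, the end points are not eigenvalues of $P$, and the spectral projection of $P$ for $I$ is norm continuous in $P$. In particular its rank is locally constant.
\end{Thm}

\begin{Thm}[{spherical monogenics, \cite[Ch.~II]{DSS}}]\label{ThmMono}
Let $\mathcal P_k$ be the space of homogeneous polynomials $Q:\R^3\to\HH$ of degree $k$ with $D_0Q=0$. Then $\dim_\HH\mathcal P_k=k+1$, and there is an orthogonal decomposition
\[
L^2(S^2,\HH)=\bigoplus_{k\geq0}(\mathcal P_k\oplus\omega\mathcal P_k).
\]
\end{Thm}

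\begin{Thm}[{\cite{Maier}}]\label{ThmMaier}
Every closed spin three-manifold admits a smooth metric with invertible Dirac operator.
\end{Thm}

\end{document}
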